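\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pq}{\mathbf{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Qp}{Q_{d,p}}
\newcommand{\Cnt}{i(Q_{d,p})}
\newcommand{\Ev}{\mathsf{Even}}
\newcommand{\Od}{\mathsf{Odd}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
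\newcommand{\PD}{\mathsf{PD}_{\leq 2}}
\newcommand{\fd}{\mathbf{d}}
\newcommand{\AS}{\mathsf{ApproxSampler}}
\newcommand{\psim}{\stackrel{\mathbb{P}}{\sim}}
\newcommand{\pto}{\xrightarrow{\ \mathbb{P}\ }}

\begin{document}

\title{A short proof of decoupling for independent sets in a percolated hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Qp$ be the graph obtained by keeping each edge of the $d$-dimensional hypercube independently with probability $p$. Basu Roy Chowdhury, Ganguly and Winstein approximated the number of independent sets in $\Qp$, for $p$ above roughly $0.465$, by a sum of two explicit exponentials whose exponents are asymptotically independent Gaussians. Their proof rests on container and cluster expansion estimates of Kronenberg and Spinka, followed by a large deviation analysis of the interaction between defects.

We give a short proof from first principles. An exact identity and a union bound replace the large deviation analysis. One random sample and H\"older's inequality replace the imported estimates. The argument identifies the threshold as $(5-\sqrt{13})/3=0.4648\ldots$, shows that the formula fails just below it, and gives a modified formula for all $p>2-2^{2/3}$. It also recovers the accompanying sampling theorem.
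\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\parindent=0pt
\parskip=5pt

\section{Introduction}

A set of vertices in a graph $G$ is \emph{independent} if it spans no edge. The number $i(G)$ of such sets is the partition function of the hard-core model on $G$ at fugacity one. This article concerns $\Cnt$, where $\Qp$ is the random subgraph of the hypercube $Q_d=\{0,1\}^d$ in which each edge is open independently with probability $p$. The parameter $p\in(0,1)$ is fixed and $d\to\infty$. The two sides of the bipartition of $Q_d$ are denoted by $\Ev$ and $\Od$, and each has $n\coloneqq2^{d-1}$ vertices.

\subsection{Background}

Korshunov and Sapozhenko \cite{KoS} proved that $i(Q_d)\sim2\sqrt e\,2^n$. A typical independent set lies in one side, apart from a few \emph{defects} in the other. Large clusters of defects are ruled out by Sapozhenko's container method \cite{Sap}, for which see \cite{Gal}. Jenssen and Perkins \cite{JP} combined this method with the cluster expansion to get finer asymptotics. Kronenberg and Spinka \cite{KS} added entropy estimates of Peled and Spinka \cite{PS} and computed the moments of $\Cnt$. Their results on the mean were extended to other graphs in \cite{GKSW}.

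The typical value of $\Cnt$ was studied by Basu Roy Chowdhury, Ganguly and Winstein, first for $p\geq\frac23$ in \cite{BGW1}, and then down to about $0.465$ in \cite{BGW2}. In the larger range the defects include adjacent pairs as well as isolated vertices, and the main task in \cite{BGW2} is to decouple the two kinds. This is done by sorting the pairs according to location, degrees and position relative to the isolated defects, proving a large deviation bound for each class, and solving several entropy optimization problems. The proof also imports Theorem 3.1 and Lemmas 3.3 and 4.1 of \cite{KS}, and uses Stein's method. We know of no other proof.

\subsection{Results}

For a subset $A$ of one side, let $N(A)$ be its \emph{set} of neighbors in $Q_d$, let $N_p(A)$ be its \emph{number} of neighbors in $\Qp$, and put
\[
\phi_A\coloneqq2^{-N_p(A)},\qquad \phi_v\coloneqq\phi_{\{v\}}.
\]
A \emph{dimer} is a pair $\fd=\{u,v\}$ of vertices at distance two in $Q_d$. Such a pair has exactly two common neighbors in $Q_d$, so
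\begin{equation}\label{eq:delta}
\delta_\fd\coloneqq\phi_\fd-\phi_u\phi_v\qquad\text{satisfies}\qquad0\leq\delta_\fd\leq3\phi_u\phi_v.
\end{equation}
For $\cH\in\{\Ev,\Od\}$, the exponent introduced in \cite{BGW2} is
\begin{equation}\label{eq:psi}
\Psi^\cH\coloneqq\sum_{v\in\cH}\log(1+\phi_v)+\sum_{\fd\subseteq\cH}\delta_\fd.
\end{equation}
Its scale is given by $\sigma^2\coloneqq\frac12(2-\frac32p)^d$ and its center by $\mu\coloneqq\mu_1+\mu_2-\tilde\mu_2$, where
\begin{gather*}
\mu_1\coloneqq\tfrac12(2-p)^d-\tfrac14\left(2-\tfrac32p\right)^d+\tfrac16\left(2-\tfrac74p\right)^d,\\
\mu_2\coloneqq\frac{(1+(1-p)^2)^2}{(2-p)^4}\binom d2\left(\frac{(2-p)^2}2\right)^d,\qquad
\tilde\mu_2\coloneqq\frac14\binom d2\left(\frac{(2-p)^2}2\right)^d.
\end{gather*}
We write $X\psim Y$ when $X/Y\to1$ in probability, and we set
\[
p_0\coloneqq2-2^{2/3}=0.4125\ldots,\qquad p_*\coloneqq\frac{5-\sqrt{13}}3=0.4648\ldots.
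\]
The following is the main theorem of \cite{BGW2}. There the range is stated as $p>\frac12-\gamma$ for some $\gamma>0$, and $\frac12-\gamma\approx0.465$ is found numerically.

\begin{theorem}\label{thm:main}
For $p\in(p_*,1)$,
\begin{equation}\label{eq:main}
\frac{\Cnt}{2^n}\psim e^{\Psi^\Ev}+e^{\Psi^\Od},
\end{equation}
and, in distribution,
\begin{equation}\label{eq:clt}
\left(\frac{\Psi^\Ev-\mu}\sigma,\frac{\Psi^\Od-\mu}\sigma\right)\Longrightarrow\mathcal N(0,1)\otimes\mathcal N(0,1).
\end{equation}
\end{theorem}

\begin{remark}
As in \cite{BGW2}, $\mu_2-\tilde\mu_2$ is the mean of the second sum in \eqref{eq:psi}. The constant factors printed there need correcting: they make this mean negative, although the summands are nonnegative. The computation there counts each dimer twice, and gives it $2d-2$ unshared neighbors instead of $2d-4$. Our values are derived in Lemma~\ref{lem:dimermoments} and agree with the coefficient $a(p)$ in \cite[Theorem 1.1]{KS}. The correction is $o(\sigma)$ for $p\geq0.51$, but is much larger than $\sigma$ for $p\leq\frac12$.
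\end{remark}

Our proof passes through a slightly different exponent,
\begin{equation}\label{eq:theta}
\Theta^\cH\coloneqq\sum_{v\in\cH}\log(1+\phi_v)+\sum_{\fd\subseteq\cH}\log(1+x_\fd),
\qquad x_{\{u,v\}}\coloneqq\frac{\delta_{\{u,v\}}}{(1+\phi_u)(1+\phi_v)}.
\end{equation}
The authors of \cite{BGW2} expected their range to be optimal, and asked how the defects interact between $p_0$ and their threshold. At the level of the count, this is answered by a by-product of the proof.

\begin{theorem}\label{thm:ext}
For $p\in(p_0,1)$ we have $\Cnt/2^n\psim e^{\Theta^\Ev}+e^{\Theta^\Od}$. For $p\in(p_0,p_*]$, the ratio of the left side of \eqref{eq:main} to the right side tends to zero in probability.
\end{theorem}

We also recover \cite[Theorem 1.2]{BGW2}, which concerns the algorithm below. Call a subset of one side \emph{$2$-linked} if it is connected when vertices at distance two in $Q_d$ are joined. The $2$-linked components of a set are its \emph{polymers}. Let $\PD^\cH$ be the family of subsets of $\cH$ whose polymers are all singletons or dimers.

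\begin{definition}[$\AS$, from \cite{BGW2}]
Given $\Qp$, proceed as follows.
\begin{enumerate}
\item Pick a side $\cH$ with probability proportional to $e^{\Psi^\cH}$.
\item Independently, put each $v\in\cH$ into a set $\tilde S$ with probability $\phi_v/(1+\phi_v)$, and each dimer $\fd\subseteq\cH$ into a family $S_2$ with probability $\phi_\fd/(1+\phi_\fd)$.
\item Let $S_1$ be the family of singleton polymers of $\tilde S$. Fail if $\tilde S\notin\PD^\cH$, or if two members of $S_1\cup S_2$ share a neighbor in $Q_d$. Otherwise let $A$ be the union of these members.
\item Output $A$ together with a uniformly random subset of those vertices of the other side which have no neighbor in $A$ in $\Qp$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:sampler}
Let $p\in(p_*,1)$. Given $\Qp$, consider the probability that $\AS$ fails, and the total variation distance between its output, conditioned on success, and a uniform independent set of $\Qp$. Both tend to zero in probability.
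\end{theorem}

No result of \cite{BGW1,BGW2,KS} and no container lemma is assumed. Apart from elementary estimates, we use only H\"older's inequality, Harris's inequality and Lyapunov's central limit theorem.

\subsection{Future directions}

Our bound on large polymers holds for every fixed $p$. The obstacle to going below $p_0$ is Section~\ref{sec:dimers}, which treats $x_\fd$ as the odds of an event and so needs $\delta_\fd\geq0$. We do not know an equally simple treatment of polymers with three vertices.

\section{Idea and proof of main result}\label{sec:idea}

Exactly $2^n\phi_A$ independent sets of $\Qp$ meet the side $\cH$ in a given set $A$, since the rest of such a set is an arbitrary subset of the non-neighbors of $A$. Distinct polymers of $A$ have disjoint neighborhoods, so $\phi_A$ is the product of the weights $\phi$ of its polymers. As in \cite{BGW2}, we first discard the polymers with more than two vertices and then evaluate what remains.

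\subsection{Polymer models}

Define
\[
\cZ^\cH\coloneqq\sum_{A\in\PD^\cH}\phi_A.
\]

\begin{proposition}\label{prop:decomp}
For $p\in(p_0,1)$ we have $\Cnt/2^n\psim\cZ^\Ev+\cZ^\Od$.
\end{proposition}

The point is to bound the expected weight of large polymers $A$. We call a neighbor of $A$ \emph{light} if at most $40\%$ of its own neighbors lie in $A$. If there are many light vertices, then $A$ loses entropy at each of them, and H\"older's inequality collects the loss. If there are few, then $N(A)$ is cheap to describe, and isoperimetry shows that too few sets have this neighborhood.

The ingredients are known. The random sample used to describe $N(A)$ is the first stage of Sapozhenko's method \cite{Sap}. Estimating one neighborhood at a time goes back to Kahn \cite{Kahn} and to Galvin and Tetali \cite{GT}, and its H\"older form appears in \cite{LZ}. Containers are combined with the entropy cost of atypical neighborhoods in \cite{KP,JK,PS,KS}; see also the survey \cite{Park}. Our observation is that, for fixed $p$, the dichotomy above makes the second stage of the container method unnecessary.

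\subsection{Main step: an exact identity}

\begin{proposition}\label{prop:dimers}
For $p\in(p_0,1)$ and each side $\cH$ we have $\cZ^\cH\psim e^{\Theta^\cH}$.
\end{proposition}

The proof in \cite{BGW2} samples vertices independently, deletes the dimers which arise, and inserts new ones with the correct weights. We delete nothing. A dimer formed by two independently chosen vertices has too little weight, by $\delta_\fd\geq0$, so we add extra dimers to make up the difference. This is in the spirit of the Mayer expansion and of the Edwards--Sokal coupling \cite{ES}. It turns $\cZ^\cH e^{-\Theta^\cH}$ into the exact probability that an explicit random set has no $2$-linked triple, and a union bound finishes the proof.

The threshold $p_*$ enters only when $\Theta^\cH$ is replaced by $\Psi^\cH$.

\begin{lemma}\label{lem:compare}
The difference $\Psi^\cH-\Theta^\cH$ tends in probability to $0$ if $p\in(p_*,1)$, and to $+\infty$ if $p\in(p_0,p_*]$.
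\end{lemma}

\subsection{Distributional limits}

\begin{proposition}\label{prop:clt}
The convergence \eqref{eq:clt} holds for $p\in(p_*,1)$.
\end{proposition}

Up to a negligible fluctuation, each exponent is a sum of i.i.d.\ variables. Both sums are monotone in the set of open edges. By an observation of Newman \cite{New}, a small covariance then implies asymptotic independence.

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:ext}]
For $p>p_0$, Propositions~\ref{prop:decomp} and~\ref{prop:dimers} give $\Cnt/2^n\psim e^{\Theta^\Ev}+e^{\Theta^\Od}$. By Lemma~\ref{lem:compare}, the ratio of this to $e^{\Psi^\Ev}+e^{\Psi^\Od}$ tends in probability to $1$ if $p>p_*$ and to $0$ if $p\leq p_*$. Proposition~\ref{prop:clt} gives \eqref{eq:clt}.
\end{proof}

\subsection{Organization of the article}

Proposition~\ref{prop:decomp} is proved in Sections~\ref{sec:decomp} and~\ref{sec:size}, Proposition~\ref{prop:dimers} and Lemma~\ref{lem:compare} in Section~\ref{sec:dimers}, Proposition~\ref{prop:clt} in Section~\ref{sec:clt}, and Theorem~\ref{thm:sampler} in Section~\ref{sec:sampling}. The appendices contain the moment calculations and a standard isoperimetric inequality.

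Throughout, $d$ is large, logarithms are natural, and implicit constants depend only on $p$. We write $q\coloneqq1-p$. The variables $(\phi_v)_{v\in\cH}$ depend on disjoint sets of edges, so they are i.i.d., with
\begin{equation}\label{eq:moments}
\E[\phi_v^k]=\theta_k^d,\qquad\theta_k\coloneqq1-(1-2^{-k})p.
\end{equation}
In particular $\sigma^2=n\theta_2^d$. Every inequality between the $\theta_k$ that we use is checked in Lemma~\ref{lem:theta}.

\section{Polymer decomposition}\label{sec:decomp}

For $A\subseteq\Ev$ and $w\in\Od$, write $k_w\coloneqq|A\cap N(w)|$. The vertex $w$ has no neighbor in $A$ in $\Qp$ with probability $q^{k_w}$, independently for different $w$. Note also that $\sum_wk_w=d|A|$. We use the following case of Finner's inequality \cite{Fin}.

\begin{lemma}\label{lem:holder}
For each $w\in\Od$, let $F_w$ be a nonnegative function on the subsets of $N(w)$. Then
\[
\sum_{A\subseteq\Ev}\ \prod_{w\in\Od}F_w(A\cap N(w))\leq\prod_{w\in\Od}\Bigg(\sum_{X\subseteq N(w)}F_w(X)^d\Bigg)^{1/d}.
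\]
\end{lemma}

\begin{proof}
Sum over the indicator of $v\in A$ for one even vertex $v$ at a time. Exactly $d$ factors involve $v$. H\"older's inequality replaces each of them by its $\ell^d$ norm in that variable.
\end{proof}

\begin{lemma}\label{lem:toobig}
The number $B$ of independent sets of $\Qp$ with more than $2n/3$ vertices satisfies $\E[B]=o(2^n)$.
\end{lemma}

\begin{proof}
Summing over independent sets $I$ according to their even part, and using Lemma~\ref{lem:holder},
\[
\E\sum_I2^{|I|}=\sum_{A\subseteq\Ev}\prod_{w\in\Od}2^{k_w/d}(1+2q^{k_w})\leq\Bigg(\sum_{k=0}^d\binom dk2^k(1+2q^k)^d\Bigg)^{n/d}.
\]
The terms with $k\leq\sqrt d$ total at most $3^de^{o(d)}$. The others total at most $3^d(1+2q^{\sqrt d})^d=(1+o(1))3^d$. Hence $\E[B]\leq2^{-2n/3}3^ne^{o(n)}$, and $3\cdot2^{-2/3}<2$.
\end{proof}

The next lemma is proved in Section~\ref{sec:size}.

\begin{lemma}\label{lem:weight}
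Let $R^\cH$ be the sum of $\phi_A$ over all $2$-linked $A\subseteq\cH$ with $3\leq|A|\leq n/3$. If $p>p_0$, then $\E[R^\cH]\to0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:decomp}]
Any $A\subseteq\cH$ with $|A|\leq n/3$ consists of a member of $\PD^\cH$ and some distinct polymers counted in $R^\cH$. Since $\phi$ is multiplicative over polymers, the sum of $\phi_A$ over such $A$ is at most $\cZ^\cH e^{R^\cH}$. An independent set not counted in $B$ has at most $n/3$ vertices in one of the sides. Therefore
\[
\Cnt\leq2^n\big(\cZ^\Ev e^{R^\Ev}+\cZ^\Od e^{R^\Od}\big)+B.
\]
Conversely, if $A\in\PD^\Ev$ then every $k_w$ is at most $2$, so $|A|\leq2n/d$. The same holds on the odd side. Thus
\begin{equation}\label{eq:both}
\big|\PD^\Ev\big|\cdot\big|\PD^\Od\big|=e^{o(n)}.
\end{equation}
This bounds the number of independent sets counted in both $2^n\cZ^\Ev$ and $2^n\cZ^\Od$, so
\[
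\Cnt\geq2^n\big(\cZ^\Ev+\cZ^\Od\big)-e^{o(n)}.
\]
Finally, $\cZ^\cH\geq1$, while $R^\cH\pto0$ and $B/2^n\pto0$ by Markov's inequality.
\end{proof}

\section{Bounding the size of polymers}\label{sec:size}

We prove Lemma~\ref{lem:weight}, taking $\cH=\Ev$ by symmetry. The expected weight of $A$ is
\begin{equation}\label{eq:omega}
\omega(A)\coloneqq\E[\phi_A]=\prod_{w\in N(A)}f(k_w),\qquad f(k)\coloneqq\frac{1+q^k}2,
\end{equation}
and $f(k)\leq\theta_1$ for $k\geq1$.

For even $r$, call a subset of $\Ev$ \emph{$r$-linked} if it is connected when vertices at distance at most $r$ are joined. Walking around a spanning tree shows that such a set with at most $m$ vertices is the range of a sequence of $2m$ even vertices, with consecutive terms at distance at most $r$. Each step has at most $d^r$ choices, so
\begin{equation}\label{eq:count}
\text{there are at most }nd^{2rm}\text{ nonempty $r$-linked sets of size at most }m.
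\end{equation}

\subsection{Large polymers}

Let $\cA_g$ be the family of nonempty $2$-linked sets $A\subseteq\Ev$ with $|A|\leq n/3$ and $|N(A)|=g$. It is empty unless $d\leq g\leq n$.

\begin{lemma}\label{lem:large}
For every $p\in(0,1)$ there is $c>0$ such that, for all large $d$ and all $g$,
\[
\sum_{A\in\cA_g}\omega(A)\leq n\exp\big(-cg/d^{2/3}\big).
\]
\end{lemma}

\begin{proof}
Put $\beta\coloneqq g/d^{2/3}\geq d^{1/3}$. A vertex $w\in N(A)$ is \emph{light} if $k_w\leq0.4d$ and \emph{heavy} otherwise. Let $b(A)$ be the number of light vertices.

\textbf{Step 1: a small sample.}
We claim that each $A\in\cA_g$ has a subset $T$, with $|T|\leq4g(\log d)/d$, such that
\begin{enumerate}
\item[(i)] $N(T)$ contains every heavy vertex;
\item[(ii)] every vertex of $A$ is within distance $2$ of $T$.
\end{enumerate}
Keep each vertex of $A$ independently with probability $3(\log d)/d$. A heavy vertex has no kept neighbor with probability at most $d^{-1.2}$, and whenever this happens we add one of its neighbors in $A$. Since $|A|\leq g$, some outcome has at most $(3\log d+1)g/d$ vertices, and it satisfies (i). To get (ii), add a maximal subset of $A$ with pairwise disjoint neighborhoods. This has at most $g/d$ vertices, and the claim follows.

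By (ii), $T$ is $6$-linked. So by \eqref{eq:count} there are at most $n\exp(48g(\log d)^2/d)=ne^{o(\beta)}$ possibilities for $T$. Fix one, and let $\cA_g(T)$ consist of the sets $A\in\cA_g$ which contain $T$ and satisfy (i) and (ii). Let $W$ be the set of odd vertices within distance $3$ of $T$. Then $|W|\leq d^3g$, and $N(A)\subseteq W$ for every $A\in\cA_g(T)$.

\textbf{Step 2: many light vertices.}
We have $f(k)^d\leq\theta_1^d$ for $k\geq1$, and $f(k)^d\leq2^{1-d}$ for $k>\sqrt d$. Moreover $\sum_{k\leq\sqrt d}\binom dk=e^{o(d)}$ and $2^{-d}\sum_{k\leq0.4d}\binom dk\leq e^{-d/50}$. Hence there is $\kappa=\kappa(p)>0$ with
\begin{equation}\label{eq:local}
\sum_{1\leq k\leq0.4d}\binom dkf(k)^d\leq e^{-\kappa d},\qquad\sum_{k>0.4d}\binom dkf(k)^d\leq2.
\end{equation}
Set $F_w(\varnothing)=1$ for all $w\in\Od$. For $X\neq\varnothing$, set $F_w(X)=0$ if $w\notin W$, and for $w\in W$ set
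\[
F_w(X)=\begin{cases}d^{-3/d}\,e^\kappa f(|X|)&\text{if }|X|\leq0.4d,\\ d^{-3/d}f(|X|)&\text{if }|X|>0.4d.\end{cases}
\]
By \eqref{eq:local}, $\sum_XF_w(X)^d$ is at most $1+3d^{-3}$ for $w\in W$, and it equals $1$ otherwise. Lemma~\ref{lem:holder} gives
\[
\sum_{A\in\cA_g(T)}d^{-3g/d}e^{\kappa b(A)}\omega(A)\leq(1+3d^{-3})^{|W|/d}\leq e^{3g/d}.
\]
So the sets in $\cA_g(T)$ with $b(A)>\beta$ have total weight at most $e^{-\kappa\beta+o(\beta)}$.

\textbf{Step 3: few light vertices.}
Let $A\in\cA_g(T)$ have $b(A)\leq\beta$. By (i), $G\coloneqq N(A)$ is the union of $N(T)$ and at most $\beta$ vertices of $W$. The number of possibilities for $G$ is therefore at most $(ed^3g/\beta)^\beta=e^{O(\beta\log d)}$.

Given $G$, the set $A$ lies in $S\coloneqq\{v\in\Ev:N(v)\subseteq G\}$. Since $\sum_wk_w=d|A|\leq dn/3$, there are at most $5n/6$ heavy vertices. Thus $|S|\leq g\leq5n/6+\beta\leq0.9n$. The isoperimetric inequality (Lemma~\ref{lem:iso}) gives $g\geq|S|\big(1+\frac1{10\sqrt d}\big)$, and hence
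\[
|S|\leq g-\frac g{20\sqrt d}=g-\frac{d^{1/6}\beta}{20}.
\]
Keeping only the heavy vertices in \eqref{eq:omega},
\[
\omega(A)\leq2^{-g+\beta}(1+q^{0.4d})^g=2^{-g}e^{O(\beta)}.
\]
There are at most $2^{|S|}$ choices of $A$ for each $G$. So the sets in $\cA_g(T)$ with $b(A)\leq\beta$ have total weight at most $e^{O(\beta\log d)}2^{-d^{1/6}\beta/20}\leq e^{-\beta}$.

All the estimates are uniform in $g$. Adding the bounds of Steps 2 and 3 and summing over $T$ proves the lemma.
\end{proof}

\subsection{Summing over all sizes}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
Two vertices share at most two neighbors, so a set of size $a$ has at least $a(d-a)$ neighbors. Note that $a(d-a)=3(d-3)+(a-3)(d-a-3)$. By \eqref{eq:omega} and \eqref{eq:count}, the polymers with $3\leq|A|\leq d/2$ have total weight at most
\[
\sum_{3\leq a\leq d/2}nd^{4a}\theta_1^{a(d-a)}\leq nd^{12}\theta_1^{3d-9}\sum_{j\geq0}\big(d^4\theta_1^{d/2-3}\big)^j.
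\]
This tends to zero because $2\theta_1^3<1$ for $p>p_0$. A larger polymer has a subset of size $\lfloor d/2\rfloor$, and so has at least $d^2/5$ neighbors. By Lemma~\ref{lem:large}, these polymers have total weight at most $n^2\exp(-cd^{4/3}/5)\to0$.
\end{proof}

\section{Decoupling singletons and dimers}\label{sec:dimers}

We work on one side $\cH$ and omit it from the notation.

\subsection{An exact representation of the partition function}

Fix the percolation configuration. Independently, select each vertex $v$ with probability $\phi_v/(1+\phi_v)$ and each dimer $\fd$ with probability $x_\fd/(1+x_\fd)$. Let $U$ be the union of everything selected, and write $\Pq$ for probabilities in this experiment.

\begin{lemma}\label{lem:identity}
For every $A\in\PD$ we have $\Pq(U=A)=e^{-\Theta}\phi_A$. Consequently
\[
\cZ=e^\Theta\,\Pq(U\in\PD).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:theta}, the probability of selecting exactly the vertices in $V$ and the dimers in $M$ is
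\[
e^{-\Theta}\prod_{v\in V}\phi_v\prod_{\fd\in M}x_\fd.
\]
The only dimers contained in $A$ are its two-vertex polymers. So the sum over all $(V,M)$ with union $A$ factorizes over the polymers of $A$. A singleton $v$ must be selected, and contributes $\phi_v$. For a polymer $\fd=\{u,v\}$, either $\fd$ is not selected and both its vertices are, or $\fd$ is selected and its vertices are unconstrained. It therefore contributes
\[
\phi_u\phi_v+x_\fd(1+\phi_u)(1+\phi_v)=\phi_\fd.
\]
The product of these contributions is $\phi_A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dimers}]
If $U\notin\PD$, then $U$ contains a $2$-linked triple $\{u,v,w\}$. There are at most $nd^4$ such triples. For each vertex of the triple, name a selected object (vertex or dimer) containing it. There are at most $d^6$ ways to name the objects, which need not be distinct.

By \eqref{eq:delta}, an object is selected with probability at most $3$ times the product of $\phi_y$ over its vertices $y$. Distinct objects are selected independently, and every $\phi_y$ is at most $1$. So the named objects are all selected with probability at most $27\phi_u\phi_v\phi_w$. Averaging over the percolation,
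\[
\E\big[\Pq(U\notin\PD)\big]\leq27d^{10}n\theta_1^{3d}\to0,
\]
since $2\theta_1^3<1$. Markov's inequality and Lemma~\ref{lem:identity} complete the proof.
\end{proof}

\subsection{Comparing the two exponents}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
We have $\Psi-\Theta=\sum_\fd y_\fd$, where $y_\fd\coloneqq\delta_\fd-\log(1+x_\fd)\in[0,\delta_\fd]$. For $\fd=\{u,v\}$ put $s\coloneqq\phi_u+\phi_v\leq2$. Then
\[
1-s\leq\frac1{(1+\phi_u)(1+\phi_v)}\leq1-\frac s3,\qquad0\leq x_\fd-\log(1+x_\fd)\leq\frac{\delta_\fd^2}2\leq s\delta_\fd,
\]
where the last step uses \eqref{eq:delta}. Hence
\[
\tfrac13s\delta_\fd\leq y_\fd\leq2s\delta_\fd.
\]
By \eqref{eq:delta} and \eqref{eq:moments}, $\E[y_\fd]\leq12(\theta_1\theta_2)^d$. There are $\frac n2\binom d2$ dimers, and $2\theta_1\theta_2<1$ for $p>p_*$. So in this range $\E|\Psi-\Theta|\to0$, which is all that Theorem~\ref{thm:main} needs.

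Now let $p_0<p\leq p_*$, so that $2\theta_1\theta_2\geq1$. Fix a common neighbor of $u$ and $v$. If its edges to $u$ and $v$ are both open, then $\delta_\fd\geq\phi_u\phi_v$, and so $y_\fd\geq\frac13\phi_u^2\phi_v$. Therefore
\[
\E[y_\fd]\geq\tfrac13\cdot\tfrac p4\theta_2^{d-1}\cdot\tfrac p2\theta_1^{d-1},
\]
and $\E[\Psi-\Theta]$ is at least a positive constant times $d^2$. By Lemma~\ref{lem:dimermoments}(b), $\Var(\Psi-\Theta)\leq9d^4n\theta_2^{2d}$, which tends to zero since $2\theta_2^2<1$. Chebyshev's inequality finishes the proof.
\end{proof}

\section{Distributional limits}\label{sec:clt}

\begin{proof}[Proof of Proposition~\ref{prop:clt}]
By Lemma~\ref{lem:dimermoments}, the second sum in \eqref{eq:psi} has mean $\mu_2-\tilde\mu_2$ and variance at most $9d^4\theta_2^d\sigma^2=o(\sigma^2)$. It therefore suffices to prove the joint limit for
\[
X\coloneqq\frac1\sigma\Big(\sum_{v\in\Ev}L_v-\mu_1\Big),\qquad Y\coloneqq\frac1\sigma\Big(\sum_{v\in\Od}L_v-\mu_1\Big),\qquad L_v\coloneqq\log(1+\phi_v).
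\]

\textbf{Marginals.}
We have $\mu_1=n(\theta_1^d-\frac12\theta_2^d+\frac13\theta_3^d)$. Taylor's theorem gives $|\E X|\leq n\theta_4^d/\sigma$, which tends to zero because $2\theta_4^2<\theta_2$. Next, $\phi_v^2-\phi_v^3\leq L_v^2\leq\phi_v^2$ and $(\E L_v)^2\leq\theta_1^{2d}$. Since $\theta_3<\theta_2$ and $\theta_1^2<\theta_2$, it follows that $\Var(X)\to1$. Finally,
\[
\frac{n\,\E[(L_v-\E L_v)^4]}{\sigma^4}\leq\frac{16n\theta_4^d}{n^2\theta_2^{2d}}\to0,
\]
because $\theta_4<2\theta_2^2$. By Lyapunov's theorem $X\Rightarrow\mathcal N(0,1)$, and the same holds for $Y$.

\textbf{Independence.}
For $u\in\Ev$ and $v\in\Od$, the variables $L_u$ and $L_v$ are independent unless $uv$ is an edge of $Q_d$. In that case $\Cov(L_u,L_v)\leq\E[\phi_u\phi_v]=\theta_2\theta_1^{2d-2}$. Hence
\[
\Cov(X,Y)\leq d\,\theta_1^{2d-2}/\theta_2^d\to0.
\]
We now follow Newman \cite{New}. Harris's inequality \cite{Har} states that two nonincreasing functions of independent Bernoulli variables have nonnegative covariance. If $h_1,h_2\colon\mathbb R\to\mathbb R$ are $1$-Lipschitz, then $X\pm h_1(X)$ and $Y\pm h_2(Y)$ are nonincreasing functions of the set of open edges. Thus
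\begin{align*}
0&\leq\Cov\big(X+h_1(X),\,Y\pm h_2(Y)\big)+\Cov\big(X-h_1(X),\,Y\mp h_2(Y)\big)\\
&=2\Cov(X,Y)\pm2\Cov\big(h_1(X),h_2(Y)\big),
\end{align*}
and so $\Cov(h_1(X),h_2(Y))\to0$. Taking multiples of sines and cosines gives
\[
\E[e^{isX+itY}]-\E[e^{isX}]\,\E[e^{itY}]\to0\qquad\text{for all real }s,t,
\]
which proves the joint convergence.
\end{proof}

\section{Sampling}\label{sec:sampling}

\begin{proof}[Proof of Theorem~\ref{thm:sampler}]
\textbf{Failure.}
On either side, a failure requires one of three patterns: a $2$-linked triple in $\tilde S$, two dimers of $S_2$ sharing a neighbor, or a vertex of $\tilde S$ sharing a neighbor with a dimer of $S_2$. There are at most $\poly(d)\,n$ such patterns. Recall that $\phi_{\{u,v\}}\leq4\phi_u\phi_v$. After averaging over the percolation, a pattern involving at least three distinct vertices occurs with probability at most $16\theta_1^{3d}$. The only other pattern is a vertex of $\tilde S$ inside a dimer of $S_2$, which has probability at most $4(\theta_1\theta_2)^d$. Since $2\theta_1^3<1$ and $2\theta_1\theta_2<1$, the success probability $\rho$ satisfies $\rho\pto1$.

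\textbf{The law of the output.}
Fix $\cH$ and $A\in\PD^\cH$. Step (3) returns $A$ only if $S_1$ and $S_2$ are the singletons and dimers of $A$, and $\tilde S$ is $S_1$ together with some disjoint dimers. Given $\cH$, this has probability at most
\[
\phi_A\cdot\frac{\exp\big(\sum_{\fd=\{u,v\}}\phi_u\phi_v\big)}{\prod_v(1+\phi_v)\prod_\fd(1+\phi_\fd)}\leq\phi_A\exp\Big(-\Psi^\cH+\sum_\fd\phi_\fd^2\Big).
\]
Here $\E\sum_\fd\phi_\fd^2\leq16d^2n\theta_2^{2d}\to0$. Step (4) picks each completion of $A$ with probability $1/(2^n\phi_A)$. So the probability of choosing $\cH$ and outputting a given independent set is at most
\[
\frac{\exp\big(\sum_{\fd\subseteq\cH}\phi_\fd^2\big)}{2^n\big(e^{\Psi^\Ev}+e^{\Psi^\Od}\big)}\leq\frac{1+\varepsilon}{\Cnt}.
\]
By Theorem~\ref{thm:main}, we can take for $\varepsilon\geq0$ a random variable, depending on neither the set nor the side, with $\varepsilon\pto0$. By \eqref{eq:both}, only $e^{o(n)}$ sets can be output from both sides. If $\nu$ is the law of the output conditioned on success, its total variation distance from the uniform law is therefore
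\[
\sum_I\Big(\nu(I)-\frac1{\Cnt}\Big)^+\leq\frac{1+\varepsilon}\rho-1+\frac{2(1+\varepsilon)e^{o(n)}}{\rho\,2^n}\pto0.\qedhere
\]
\end{proof}

\appendix

\section{Moment calculations}

\begin{lemma}\label{lem:theta}
Let $p\in(0,1)$.
\begin{enumerate}
\item[(a)] $2\theta_1^3<1$ if and only if $p>p_0$, and $2\theta_1\theta_2<1$ if and only if $p>p_*$.
\item[(b)] $\theta_1^2<\theta_2$ and $\theta_4<2\theta_2^2$.
\item[(c)] $2\theta_2^2<1$ if $p\geq0.4$, and $2\theta_4^2<\theta_2$ if $p\geq0.46$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), $2\theta_1^3=(2-p)^3/4$ and $2\theta_1\theta_2-1=(3p^2-10p+4)/4$. For (b), $\theta_2-\theta_1^2=p(1-p)/4$, and $2\theta_2^2-\theta_4=\frac98p^2-\frac{33}{16}p+1$ has negative discriminant. For (c), $\theta_2\leq0.7$ when $p\geq0.4$, and $2\theta_4^2-\theta_2=\frac{225}{128}p^2-3p+1$ is convex and is negative at $0.46$ and at $1$.
\end{proof}

\begin{lemma}\label{lem:dimermoments}
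Let the sums below run over the dimers of one side.
\begin{enumerate}
\item[(a)] $\E\sum_\fd\delta_\fd=\mu_2-\tilde\mu_2$.
\item[(b)] If each $y_\fd\in[0,\delta_\fd]$ depends only on the edges incident to $\fd$, then $\Var\big(\sum_\fd y_\fd\big)\leq9d^4n\theta_2^{2d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $\frac n2\binom d2$ dimers. Each has $2$ shared and $2d-4$ unshared neighbors. By \eqref{eq:omega},
\[
\E[\delta_\fd]=\Big(\frac{1+q^2}2\Big)^2\theta_1^{2d-4}-\theta_1^{2d},
\]
which gives (a). For (b), disjoint dimers give independent variables, and each of the at most $nd^2$ dimers meets at most $d^2$ dimers. By Cauchy--Schwarz and \eqref{eq:delta}, each covariance is at most $\E[\delta_\fd^2]\leq9\theta_2^{2d}$.
\end{proof}

\section{Vertex isoperimetry}

The following is a weak form of Harper's theorem \cite{Harper}. We include the inductive proof, which is of the kind used by Christofides, Ellis and Keevash \cite{CEK}.

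\begin{lemma}\label{lem:iso}
Every $S\subseteq\Ev$ satisfies $|N(S)|\geq|S|\big(1+(1-|S|/n)/\sqrt d\big)$.
\end{lemma}

\begin{proof}
Deleting the last coordinate identifies each side with $Q_{d-1}$. It turns $N(S)$ into $S\cup\partial S$, where $\partial S$ is the set of vertices outside $S$ with a neighbor in $S$. So it suffices to show that if $S\subseteq Q_m$ has density $\alpha$, and $V\coloneqq\alpha(1-\alpha)$, then $\partial S$ has density at least $V/\sqrt m$. This is clear for $m=1$.

For $m\geq2$, split $Q_m$ into two copies of $Q_{m-1}$, in which $S$ has densities $\alpha\pm\eta$ with $\eta\geq0$. The matching between the copies shows that $\partial S$ has density at least $\eta$. We may therefore assume $\eta\leq V/\sqrt m$, and then $\eta^2\leq V/(4m)$. By induction within the two copies, $\partial S$ has density at least
\[
\frac{V-\eta^2}{\sqrt{m-1}}\geq\frac{V}{\sqrt{m-1}}\Big(1-\frac1{4m}\Big)\geq\frac V{\sqrt m}.\qedhere
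\]
\end{proof}

\end{document}
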